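\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Fi}{\mathcal{F}^{-1}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\hv}{\hat v}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp linear Landau damping for the Vlasov--Maxwell system in $\RR^3$}
\author{Claude}
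\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal decay rates for the relativistic Vlasov--Maxwell system linearized at a non-negative radial equilibrium in $\RR^3\times\RR^3$. No analyticity, monotonicity or support condition is imposed. The non-oscillatory parts of the magnetic and electric fields decay in $L^p$ at the rates $t^{-4/3+1/p}$ and $t^{-2+1/p}$, and are asymptotic to explicit self-similar profiles. For the full magnetic field, the rate $t^{-4/3}$ and the profile hold in $L^\infty$ for equilibria that are merely bounded and decaying. The full electric field decays like $t^{-3/2}$ when the equilibrium has more than two derivatives in the H\"older sense, and this can fail when it has fewer than two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Relativistic electrons in a uniform background of ions of density $n_0$ are described by the Vlasov--Maxwell system
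\[
\left\{\begin{aligned}
&\partial_tf+\hv\cdot\nabla_xf+(E+\hv\times B)\cdot\nabla_vf=0,\\
&\partial_tB+\nabla_x\times E=0,\qquad \nabla_x\cdot E=\rho[f]-n_0,\\
&\partial_tE-\nabla_x\times B=-\bj[f],\qquad \nabla_x\cdot B=0 .
\end{aligned}\right.
\]
Here $(x,v)\in\RR^3\times\RR^3$, $\jb v=\sqrt{1+|v|^2}$, $\hv=v/\jb v$, $\rho[f]=\int f\,dv$ and $\bj[f]=\int\hv f\,dv$. Any radial profile $\mu(v)=\varphi(\jb v)$ of mass $n_0$ is a steady state with zero field. Since $(\hv\times B)\cdot\nabla_v\mu=0$, the linearized system is
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\partial_tf+\hv\cdot\nabla_xf+E\cdot\nabla_v\mu=0,\\
&\partial_tB+\nabla_x\times E=0,\qquad \nabla_x\cdot E=\rho[f],\\
&\partial_tE-\nabla_x\times B=-\bj[f],\qquad \nabla_x\cdot B=0 .
\end{aligned}\right.
\end{equation}

Han-Kwan, Nguyen and Rousset \cite[Theorem 1.1]{HKNR} studied \eqref{lin} for $\mu=F(\jb v^2)\ge0$, with $F$ holomorphic in a half-plane and decaying along rays. They split the field into dispersive waves and a regular part satisfying, for each $\delta>0$,
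\begin{equation}\label{old}
\|\partial_x^\alpha E^r(t)\|_{L^p}+\|\partial_x^\alpha B^r(t)\|_{L^p}\lesssim t^{-\frac43+\frac1p-\frac{|\alpha|}3+\delta}.
\end{equation}
In this paper we find the exact rates and the leading terms, and we determine how much regularity of $\mu$ the decay in $L^\infty$ requires.

\subsection{Main results}

Fix an integer $M_0\ge2$ and put $N=M_0+1$. The equilibrium is always radial, non-negative and non-trivial. We use three increasingly strong assumptions.
\begin{itemize}
\item[\bf(A0)] $\jb v^{12}\mu\in L^\infty(\RR^3)$.
\item[\bf(A1)] $\jb v^{12}\mu\in C_b^{2,\theta}(\RR^3)$ for some $\theta\in(0,1)$.
\item[\bf(A2)] $\mu\in C^{M_0+6}(\RR^3)$, and $|\partial_v^\beta\mu|\lesssim\jb v^{-2M_0-15-|\beta|}$ for $|\beta|\le M_0+6$.
\end{itemize}
The equilibria of \cite{HKNR} satisfy (A2). So do all smooth compactly supported profiles, including those with disconnected support.

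Let $\mP$ be the Leray projector and $\mP_\omega=I-\omega\otimes\omega$ its symbol. The initial data $(f^0,E^0,B^0)$ have the form
\[
B^0=\nabla\times A^0,\qquad E^0=\mP E^1+\nabla\Delta^{-1}\rho^0,\qquad \rho^0=\rho[f^0],\qquad\int\rho^0\,dx=0,
\]
and we assume that
\begin{equation}\label{data}
\epsilon_0:=\sum_{|\alpha|\le2,\ |\beta|\le N}\|\jb v^{3N}\partial_x^\alpha\partial_v^\beta f^0\|_{L^1_{x,v}}
+\||x|\rho^0\|_{L^1}+\|(A^0,E^1)\|_{L^1}+\|(B^0,E^1)\|_{B^3_{1,\infty}}<\infty .
\end{equation}

To describe the asymptotic profile, set $\bar f(v)=\int f^0\,dx$ and, for $\omega\in\mathbb S^2$,
\begin{equation}\label{defV}
\sigma=\frac\pi2\int\frac{\mu(v)}{|v|}\,dv,\qquad
V(\omega)=\mP_\omega\Big[\int A^0dx+\frac1\sigma\int_0^\infty\!\!\int e^{-is\omega\cdot\hv}\,\hv\,\bar f(v)\,dv\,ds\Big].
\end{equation}
Define
\[
\wh\cA(t,k)=e^{-t|k|^3/\sigma}\,V(k/|k|),\qquad \cB=\nabla\times\cA,\qquad\cE=-\partial_t\cA .
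\]
These fields are self-similar: $\cB(t,x)=t^{-4/3}\cB(1,t^{-1/3}x)$ and $\cE(t,x)=t^{-2}\cE(1,t^{-1/3}x)$.

\begin{theorem}\label{thm1}
Assume {\rm(A2)} and \eqref{data}. The solution of \eqref{lin} can be written as $E=E^{osc}+E^r$, $B=B^{osc}+B^r$, with the following properties for $t\ge1$.
\begin{enumerate}
\item[(i)] For $2\le p\le\infty$,
\begin{equation}\label{osc}
\|E^{osc}(t)\|_{L^p}+\|B^{osc}(t)\|_{L^p}\lesssim\epsilon_0\,t^{-3(\frac12-\frac1p)}.
\end{equation}
\item[(ii)] For $1\le p\le\infty$ and $|\alpha|\le M_0$,
\begin{equation}\label{reg}
\|\partial_x^\alpha B^r(t)\|_{L^p}\lesssim\epsilon_0\,t^{-\frac43+\frac1p-\frac{|\alpha|}3},\qquad
\|\partial_x^\alpha E^r(t)\|_{L^p}\lesssim\epsilon_0\,t^{-2+\frac1p-\frac{|\alpha|}3}.
\end{equation}
\item[(iii)] For the same $p$ and $\alpha$, as $t\to\infty$,
\[
\|\partial_x^\alpha(B^r-\cB)(t)\|_{L^p}=o\big(t^{-\frac43+\frac1p-\frac{|\alpha|}3}\big),\qquad
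\|\partial_x^\alpha(E^r-\cE)(t)\|_{L^p}=o\big(t^{-2+\frac1p-\frac{|\alpha|}3}\big),
\]
where the pair $(p,\alpha)=(1,0)$ is excluded in the second statement.
\item[(iv)] All the rates are optimal, for every $\mu$. If $V\not\equiv0$, then for large $t$ each norm in \eqref{reg} is bounded below by a positive multiple of its stated rate. This happens for some $f^0\in C_c^\infty$ with $\rho[f^0]=0$ and $\bj[f^0]=E^0=B^0=0$. There are also Schwartz data for which both norms in \eqref{osc} are bounded below in the same way.
\end{enumerate}
\end{theorem}

Compared with \eqref{old}, the loss $\delta$ disappears and the electric field gains a factor $t^{-2/3}$. The endpoint in \eqref{osc} is $L^\infty$, where \cite{HKNR} has $B^0_{\infty,2}$ for the transverse waves. When $V\not\equiv0$, the profile $\cB$ is the leading term of the whole magnetic field in $L^p$ for $p>12$.

The second theorem concerns the regularity of the equilibrium.

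\begin{theorem}\label{thm2}
Assume \eqref{data} with $M_0=2$, and let $t\ge1$.
\begin{enumerate}
\item[(i)] Under {\rm(A0)},
\[
\|B(t)\|_{L^\infty}\lesssim\epsilon_0t^{-4/3},\qquad\|\mP E(t)\|_{L^\infty}\lesssim\epsilon_0t^{-3/2},\qquad
\lim_{t\to\infty}t^{4/3}\|B(t)-\cB(t)\|_{L^\infty}=0 .
\]
\item[(ii)] Under {\rm(A1)}, $\|E(t)\|_{L^\infty}\lesssim\epsilon_0t^{-3/2}$.
\item[(iii)] There are Schwartz data and a compactly supported radial $\mu\ge0$, belonging to $C^{1,\theta}$ for every $\theta<1$, such that $\limsup_{t\to\infty}t^{3/2}\|E(t)\|_{L^\infty}=\infty$.
\end{enumerate}
\end{theorem}

Thus the magnetic field needs no smoothness of $\mu$, while the threshold for the electric field is two derivatives. We do not decide the endpoint $\mu\in C^2$, and we make no claim about the nonlinear system.

\begin{remark}
The norm \eqref{data} differs from the one in \cite{HKNR}. We need neither $L^\infty_v$ bounds nor a gauge condition on $A^0$. On the other hand, we ask for two $x$-derivatives of $f^0$, heavier weights in $v$, and $E^1\in L^1$. A bound on $\nabla E^0$ alone cannot give \eqref{osc}: if $f^0=B^0=0$ and $E^0=\mathsf E(x/L)$, the wave keeps size one up to times $t\sim L^2$, while $\|\nabla E^0\|_{L^1}\sim L^2$. The examples in Theorem \ref{thm1}(iv) belong to both classes of data.
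\end{remark}

\subsection{Wave structure}

For each wave vector $k$, the Green functions are obtained from Fourier transforms in time of positive measures. The atoms of these measures are the electromagnetic and Langmuir waves, and they form the oscillatory part. The Langmuir atoms meet the continuous spectrum at a threshold $|k|=\kappa_0$. We also put a small shell of frequencies around $\kappa_0$ in $E^{osc}$.

The continuous parts have explicit densities in the phase velocity $u$. As $k\to0$, the transverse density develops a Lorentzian peak of width $|k|^2$ at $u=0$. This peak produces a mode $e^{-\Gamma t}$ with $\Gamma\sim|k|^3/\sigma$. By Faraday's law, the electric field of this mode is smaller than its magnetic field by a factor $\Gamma/|k|\sim t^{-2/3}$. The rest of the continuous spectrum behaves like the gradient of a freely transported density.

The failure in Theorem \ref{thm2}(iii) is caused by thin shells of fast particles. A shell of width $\ell$ and height $\ell^2$ creates an inflection point on the Langmuir branch. The resulting caustic forms at times of order $\ell^{-2}$, whereas the shell damps these waves only at times of order $\ell^{-3}$.

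\subsection{Landau damping and related decay results}

The subject goes back to Landau \cite{Landau}, and the nonlinear theory on the torus to Mouhot and Villani \cite{MV}. For the Vlasov--Poisson system in the whole space, Glassey and Schaeffer \cite{GS} showed that the damping of long waves can be very slow. The splitting into waves and a faster remainder was obtained in \cite{BMM,HKNR3} for analytic equilibria. Nguyen \cite{Toan} treated finitely smooth ones and identified the survival threshold. A nonlinear result near the Poisson equilibrium is proved in \cite{IPWW}.

Li, Nguyen and Xue \cite{LNX} recently proved pointwise electrostatic estimates, with the rate $t^{-3/2}$, for profiles that are smooth inside a ball or a shell and vanish like a power at its boundary. They also cover a related class of relativistic profiles. The example in Theorem \ref{thm2}(iii) has infinitely many shells and lies outside these classes.

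For the Vlasov--Maxwell system, the closest work besides \cite{HKNR} is that of Smith \cite{Smith}. It treats Newtonian transport near the Poisson equilibrium, uniformly in the speed of light, and bounds both transverse remainders by $t^{-4/3}$ in $L^\infty$. The scale $|k|^3t$ appears in \cite{HKNR}, and the cubic damping rate is known in plasma physics; see for instance \cite{CSA}. To our knowledge, the rate for $E^r$, the profiles, the lower bounds and Theorem \ref{thm2} are new.

Several ideas below are borrowed. The dispersion functions, and the use of the Cauchy--Schwarz inequality to prove convexity of the branches, come from \cite{HKNR}. Locating a pole by Taylor approximation comes from \cite{HKNR,Toan}, and integrating the wave part by parts in time from \cite{BMM,Toan,HKNR}. Spectral representations are classical \cite{Case}. At the threshold we follow the strategy of \cite{LNX}: we keep the pole and the continuum together, integrate first in $|k|$, and deform the contour when $|x|\ll t$.

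\subsection{Organization of the paper}

\noindent{\bf I.} Section \ref{sec2} expresses the fields through four scalar Green functions and studies the dispersion relations.

\smallskip\noindent{\bf II.} Section \ref{sec3} decomposes and estimates these Green functions.

\smallskip\noindent{\bf III.} Section \ref{sec4} proves Theorem \ref{thm1}, and Section \ref{sec5} proves Theorem \ref{thm2}. Three lemmas on oscillatory integrals are collected in Appendix \ref{app}.

\smallskip
Throughout, $r=|k|$ and $\omega=k/r$. A wide hat denotes the Fourier transform in $x$, a tilde the Laplace transform in $t$, and $*$ the convolution in time over $[0,t]$. The subscripts $L$ and $T$ denote the components parallel and orthogonal to $k$.

\section{Fourier--Laplace stability analysis}\label{sec2}

\subsection{Reduction to a Volterra system}

Let $S^\rho$ and $S$ be the charge and current densities of $f^0(x-t\hv,v)$. Solving the Vlasov equation along characteristics gives
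\begin{equation}\label{Sigma}
\wh\bj=\wh S+\Sigma*\wh E,\qquad \Sigma(t,k)e=\int\mu\;(e\cdot\nabla_v)\big(\hv\,e^{-itk\cdot\hv}\big)\,dv .
\end{equation}
For each $k$, Maxwell's equations then form a linear Volterra system. It has a unique solution, of at most exponential growth, which depends continuously on $\mu\in L^1$ locally uniformly in $(t,k)$. This is the solution we consider.

For $|u|<1$ put $s_u=(1-u^2)^{-1/2}$ and
\begin{equation}\label{PQ}
P(u)=2\pi s_u^2\varphi(s_u)+4\pi\int_{s_u}^\infty\varphi(s)s\,ds,\qquad Q(u)=2\pi(1-u^2)\int_{s_u}^\infty\varphi(s)s\,ds ,
\end{equation}
and extend $P,Q$ by zero to $\RR$. In the notation of \cite{HKNR}, $P=-\kappa$ and $Q=-q/2$. Then
\[
\Sigma(t,k)=\int e^{-irut}\big[u^2P(u)\,\omega\otimes\omega+Q(u)\,\mP_\omega\big]\,du .
\]
Indeed, for smooth $\mu$ we have $\Sigma=-\int e^{-itk\cdot\hv}\,\hv\otimes\hv\,\varphi'(\jb v)\,dv$. In the variables $s=\jb v$ and $u=\omega\cdot\hv$, after averaging around $\omega$, one has $dv=2\pi s^2\,ds\,du$ on $\{s>s_u\}$ and $|\mP_\omega\hv|^2=1-u^2-s^{-2}$. An integration by parts in $s$ gives the formula. The general case follows by approximation in $L^1$.

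Note that $\sigma=\pi Q(0)$. Let $\Upsilon\in(0,1]$ be the supremum of $|\hv|$ on the support of $\mu$.

\begin{lemma}\label{lemPQ}
The functions $P,Q$ are even, positive on $(-\Upsilon,\Upsilon)$, and zero outside $[-\Upsilon,\Upsilon]$. Under {\rm(A0)}, $Q$ is Lipschitz and $|Q^{(n)}|\lesssim(1-u^2)_+^{6-n}$ for $n=0,1$. Under {\rm(A1)}, $P\in C^{2,\theta}(\RR)$. Under {\rm(A2)}, $P,Q\in C^{N+5}(\RR)$ and $|Q^{(n)}|\lesssim(1-u^2)_+^{N+6-n}$ for $n\le N+5$.
\end{lemma}

\begin{proof}
Positivity is clear from \eqref{PQ}. With $v=us_ue_1$ we have $\jb v=s_u$, $\varphi(s_u)=\mu(v)$, $\int_{s_u}^\infty\varphi(s)s\,ds=\int_{v_1}^\infty\mu(ye_1)y\,dy$ and $\partial_u=\jb v^3\partial_{v_1}$. Hence each $u$-derivative costs at most $s_u^3$ under (A1), and at most $s_u^2$ under (A2). The bounds follow.
\end{proof}

\subsection{Resolvent equations and spectral stability}

Write $\lambda=irz$, so that $\Re\lambda>0$ corresponds to $\Im z<0$. For real even $h$ with compact support, set
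\[
\cC h(z)=\int\frac{h(s)}{i(z+s)}\,ds .
\]
Values at real $z=u$ are limits from below. We recall that $\cC h$ is $C^{n,\theta}$ up to the real axis if $h\in C^{n,\theta}$, and that $\cC h|_\RR\in H^1$ if $h\in H^1$. Moreover $\Re\cC h(u)=\pi h(u)$ and $\cC h(-u)=\overline{\cC h(u)}$.

The transverse and longitudinal dispersion functions are
\begin{align*}
M&=\lambda^2+r^2+\lambda\wt\Sigma_T=r^2(1-z^2)+iz\Lambda(z),&\Lambda&=\cC Q,\\
D&=1+\lambda^{-1}\wt\Sigma_L=1-r^{-2}\Phi(z),&\Phi(z)&=\int\frac{sP(s)}{z-s}\,ds=-\kappa_1^2+iz\,\cC P(z),
\end{align*}
where $\kappa_1^2=\int P$. Since $P,Q\ge0$, both $M/\lambda$ and $\lambda D$ have positive real part in $\Re\lambda>0$. In particular $M$ and $D$ have no zeros there. Define $H,K,J,G$ by
\begin{equation}\label{green}
\begin{gathered}
\wt H=\frac1M,\qquad\wt K=\frac\lambda M,\qquad\wt J=\frac1\lambda\Big(1-\frac{r^2}M\Big),\\
\wt G=\frac1\lambda\Big(\frac1D-\frac{r^2}{r^2+\kappa_1^2}\Big)=\frac{r\,\cC P(z)}{(r^2+\kappa_1^2)(r^2-\Phi(z))}.
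\end{gathered}
\end{equation}
Thus $K=\partial_tH$ and $\partial_tJ=-r^2H$. The Laplace transform of Maxwell's equations gives
\[
M\wt E_T=ik\times\wh B^0+\lambda(\wh E^0_T-\wt S_T),\qquad\lambda\wt B=\wh B^0-ik\times\wt E,\qquad\lambda D\wt E_L=\wh E^0_L-\wt S_L .
\]
By Gauss's law and conservation of charge, $\wh E_L^0-\int_0^t\wh S_L\,ds=-ikr^{-2}\wh{S^\rho}(t)$. Therefore
\begin{equation}\label{rep}
\begin{aligned}
\wh B&=J\wh B^0-ik\times\big(H\wh E^0-H*\wh S\big),\\
\wh E_T&=H\,ik\times\wh B^0+K\wh E^0_T-K*\wh S_T,\\
\wh E_L&=G\wh E^0_L-G*\wh S_L-\frac{ik}{r^2+\kappa_1^2}\,\wh{S^\rho}.
\end{aligned}
\end{equation}
Statements about $M$ and the transverse fields will use only (A0), unless we say otherwise. Statements about $D$ and $E_L$ will use (A1).

\subsection{Dispersion relations}

For real $u$ let $m(u,r)=r^2(1-u^2)+iu\Lambda(u)$ be the boundary value of $M$. Set
\[
\psi(y)=\int\frac{Q(s)}{1-ys^2}\,ds,\qquad W_T(y)=\frac{\psi(y)}{1-y},\qquad W_L(y)=\int\frac{s^2P(s)}{1-ys^2}\,ds,\qquad\kappa_0^2=\Phi(\Upsilon).
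\]
For $|u|\ge\Upsilon$ and $y=u^{-2}$, we have $iu\Lambda(u)=\psi(y)>0$ and $\Phi(u)=yW_L(y)$.

\begin{lemma}\label{lemdisp}
{\rm(a)} For $|u|\le1$ and $r>0$,
\begin{equation}\label{lowm}
|m(u,r)|\gtrsim r^2(1-u^2)+|u| .
\end{equation}
The only real zeros of $m$ are $u=\pm\nu_*(r)/r$, where $\nu_*>r$ is a smooth positive function of $r^2\ge0$. It satisfies $\nu_*''\gtrsim\jb r^{-3}$, and $0<\nu_*'<1$ for $r>0$. The functions $\nu_*^2-r^2$ and
\[
b(r)=\big(1+r^2\nu_*^{-4}\psi'(r^2/\nu_*^2)\big)^{-1}
\]
are $C^4$ functions of $r^{-2}\in[0,1]$.

{\rm(b)} The equation $\Phi(u)=r^2$ has no real solution if $r>\kappa_0$. If $0<r\le\kappa_0$, its real solutions are $u=\pm\tau_*(r)/r$, and they satisfy $|u|\ge\Upsilon$, with equality only at $r=\kappa_0$. The function $\tau_*$ is positive, smooth in $r^2\in[0,\kappa_0^2)$, and $C^2$ on $[0,\kappa_0]$. It satisfies $\tau_*''>0$ on $[0,\kappa_0]$.
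\end{lemma}

\begin{proof}
The function $i\Lambda$ is continuous on $[0,1]$ and avoids $(-\infty,0]$, because its imaginary part is positive on $[0,\Upsilon)$ and it is positive on $[\Upsilon,1]$. Compactness and symmetry give \eqref{lowm}. Similarly, $\Phi(0)=-\kappa_1^2$ and $\Im\Phi(u)=\pi uP(u)$, so $\Phi(u)\ne r^2$ for $|u|<\Upsilon$.

In both cases the remaining equation is $r^2=yW(y)$, with $W=W_T$ on $[0,1)$ or $W=W_L$ on $[0,\Upsilon^{-2}]$. The frequency is $\sqrt{W(y)}$. Since $W,W'>0$, this gives the existence, uniqueness and smoothness of the branches. The function $W_L$ is $C^2$ up to $\Upsilon^{-2}$, because $P=O((\Upsilon-|u|)_+^{2+\theta})$.

With $h=W/W'$, the group velocity and its derivative in $y$ are
\[
\frac{\sqrt y}{y+h}\qquad\text{and}\qquad\frac{h-y-2yh'}{2\sqrt y\,(y+h)^2}.
\]
Thus $h'\le-1/2$ implies that the second derivative of the frequency is positive. This includes $r=0$, where it equals $1/(h(0)\sqrt{W(0)})$. The Cauchy--Schwarz inequality gives $W_LW_L''\ge2(W_L')^2$, so $h'\le-1$ for $W_L$. In the same way, $g=\psi'/\psi$ satisfies $g'\ge g^2$. For $W_T$ we have $1/h=(1-y)^{-1}+g$, whence
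\[
-h'\ge h^2\big((1-y)^{-2}+g^2\big)\ge\tfrac12 .
\]

Finally, $\psi\in C^5([0,1])$ by Lemma \ref{lemPQ}, and $\eta=\nu_*^2-r^2$ solves $\eta=\psi\big((1+\eta r^{-2})^{-1}\big)$. The implicit function theorem gives the regularity in $r^{-2}$. It follows that $\nu_*'\to1$ and $r^3\nu_*''\to\psi(1)>0$ as $r\to\infty$.
\end{proof}

\section{Electric and magnetic Green functions}\label{sec3}

\subsection{Spectral representation}

The functions $\lambda/M$ and $1/(\lambda D)$ have positive real part and are equivalent to $1/\lambda$ as $\lambda\to+\infty$. By the Herglotz theorem and the Stieltjes inversion formula \cite[Section 3.4]{Teschl}, such a function is the Laplace transform of $\int e^{i\tau t}\,d\mathfrak m(\tau)$ for a probability measure $\mathfrak m$. Where the function extends continuously to the imaginary axis, the density of $\mathfrak m$ is $\pi^{-1}$ times its real part. At a simple pole, $\mathfrak m$ has an atom equal to the residue.

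We apply this to $\lambda/M$ and integrate twice in time. With $g_n=u^nQ/|m|^2$, we get $K=K^{osc}+K^c$, and likewise for $H$ and $J$, where
\begin{equation}\label{spec}
\begin{aligned}
K^{osc}&=b\cos(\nu_*t),&H^{osc}&=\frac b{\nu_*}\sin(\nu_*t),&J^{osc}&=\frac{r^2b}{\nu_*^2}\cos(\nu_*t),\\
K^c&=r^2\!\int e^{irut}g_2\,du,&H^c&=-ir\!\int e^{irut}g_1\,du,&J^c&=r^2\!\int e^{irut}g_0\,du .
\end{aligned}
\end{equation}
No constant of integration appears, because $H(0)=0$ and $\lambda\wt J\to0$ as $\lambda\to0^+$. Note that $H^c=-r^{-2}\partial_tJ^c$ and $K^c=-r^{-2}\partial_t^2J^c$.

The measure of $1/(\lambda D)$ has an atom $r^2/(r^2+\kappa_1^2)$ at the origin, and $G$ is the transform of the rest. In particular $|G|\le1$. For $r\ne\kappa_0$,
\begin{equation}\label{specG}
G=\mathbf 1_{r<\kappa_0}\,a(r)\cos(\tau_*t)+\int e^{irut}\frac{r^2P(u)}{|r^2-\Phi(u)|^2}\,du,\qquad a=\big(1+r^2\tau_*^{-4}W_L'(r^2/\tau_*^2)\big)^{-1}.
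\end{equation}
Let $\vartheta(r)$ be a smooth cutoff, equal to one near $\kappa_0$, whose support is small enough for Proposition \ref{propthr} below. We write $G=G^{osc}+G^c$, where
\[
G^{osc}=(1-\vartheta)\mathbf 1_{r<\kappa_0}\,a\cos(\tau_*t)+\vartheta G,\qquad G^c=(1-\vartheta)\int e^{irut}\frac{r^2P}{|r^2-\Phi|^2}\,du .
\]
By Lemma \ref{lemdisp}(b) and compactness,
\begin{equation}\label{lowD}
|r^2-\Phi(u)|\gtrsim\jb r^2\qquad\text{for }|u|\le\Upsilon,\quad r\in\operatorname{supp}(1-\vartheta).
\end{equation}

We now define $(E^{osc},B^{osc})$ by using $J^{osc},H^{osc},K^{osc},G^{osc}$ in \eqref{rep} and omitting the term containing $S^\rho$. The regular part $(E^r,B^r)$ is obtained by using $J^c,H^c,K^c,G^c$ and keeping that term.

\subsection{The continuous spectrum for smooth equilibria}

Let $\phi_j(k)=\phi(2^{-j}r)$, $j\in\mathbb Z$, be a smooth dyadic partition of unity, and put $[h]_j=\|\Fi(\phi_jh)\|_{L^1}$. For a positive function $F$ with $F(2r)\approx F(r)$, we write
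\[
h\preceq F\qquad\text{if}\qquad[h]_j\lesssim F(2^j)\ \text{ for all }j .
\]
Such bounds can be multiplied, and integrated in time. They imply $|h|\lesssim F$ and, by Bernstein's inequality,
\begin{equation}\label{bern}
\|\partial_x^\alpha\Fi h\|_{L^p}\lesssim\sum_j2^{j(|\alpha|+3-3/p)}[h]_j\lesssim\sum_j2^{j(|\alpha|+3-3/p)}F(2^j).
\end{equation}
Since $\Fi H^2(\RR^3)\subset L^1$, a radial function $h$ satisfies $h\preceq F$ as soon as $|(r\partial_r)^lh|\lesssim F$ for $l\le2$. Smooth functions of $\omega$ are $\preceq1$.

We call a pair $(\beta,\Gamma)$ \emph{admissible} if $\beta$ is a smooth function of $r^2$ supported in $r\le1$, with $\beta(0)=1$, and if $\Gamma/r^3$ is a smooth positive function of $r^2$ on the support of $\beta$, equal to $1/\sigma$ at $r=0$.

\begin{proposition}\label{propcont}
Under {\rm(A2)} there is an admissible pair such that $J^c=\beta e^{-\Gamma t}+J^{tr}$, and
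\begin{equation}\label{Jtr}
\partial_t^nJ^{tr}\preceq r^{2+n}\jb r^{-4}\jb{rt}^{-N}\quad(n=0,1,2),\qquad G^c\preceq r^2\jb r^{-4}\jb{rt}^{-N}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lemPQ}, $\Lambda$ and $\Phi$ are $C^{N+4}$ on the real line. The bound on $G^c$ follows from \eqref{lowD} and Lemma \ref{lemsmooth}. If $r$ is bounded away from zero, \eqref{lowm} gives
\[
\big|(r\partial_r)^l\partial_u^n|m|^{-2}\big|\lesssim r^{-4}(1-u^2)^{-2-n}\qquad(l\le2,\ n\le N+2).
\]
The vanishing of $Q$ at $\pm1$ absorbs these weights, and Lemma \ref{lemsmooth} applies again. It remains to treat small $r$.

Let $\Lambda_*$ be the Taylor polynomial of $\Lambda$ at $0$ of degree $N+3$. It is a polynomial in $iu$ with real coefficients, and $\Lambda_*(0)=\sigma$. Set
\[
m_*=r^2(1-u^2)+iu\Lambda_*,\qquad g_*=\frac{\Re\Lambda_*}{\pi|m_*|^2},\qquad d=r^2+|u| .
\]
For small $d$ we have $|m|\approx|m_*|\approx d$ and $|\partial_u^n(\Lambda-\Lambda_*)|\lesssim|u|^{N+4-n}$. Since $g_0=\Re\Lambda/(\pi|m|^2)$, the Leibniz rule gives
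\begin{equation}\label{gstar}
|(r\partial_r)^l\partial_u^n(g_0-g_*)|\lesssim d^{\,N+2-n}\lesssim1\qquad(l\le2,\ n\le N+2).
\end{equation}

By the analytic implicit function theorem, $m_*=(iu+\gamma)\,U(iu,r^2)$ near the origin. Here $\gamma=r^2/\sigma+O(r^4)$ is real analytic in $r^2$, and $U$ is analytic with real coefficients and $U(0,0)=\sigma$. Hence $(u^2+\gamma^2)g_*$ is an analytic function of $(u^2,r^2)$. Denote by $\beta_1(r^2)$ its value at $u^2=-\gamma^2$, so that $\beta_1(0)=1/(\pi\sigma)$. Then $g_*-\beta_1/(u^2+\gamma^2)$ is analytic near the origin.

Combining this with \eqref{gstar}, and using \eqref{lowm} away from $u=0$, we obtain for small $r$ and all $u\in\RR$
\[
g_0=\beta_1\Big(\frac1{u^2+\gamma^2}-\frac1{u^2+1}\Big)+R,\qquad|(r\partial_r)^l\partial_u^nR|\lesssim\jb u^{-4-n},
\]
with $l,n$ as in \eqref{gstar}. Therefore, for $t\ge0$,
\[
J^c=\frac{\pi\beta_1r^2}\gamma\,e^{-r\gamma t}-\pi\beta_1r^2e^{-rt}+r^2\int e^{irut}R\,du .
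\]
The last two terms satisfy \eqref{Jtr}, by Lemma \ref{lemsmooth} applied to $R$, $uR$ and $u^2R$. We take $\Gamma=r\gamma$, and we let $\beta$ be $\pi\beta_1r^2/\gamma$ times a cutoff to small $r$.
\end{proof}

\subsection{The survival threshold}

\begin{proposition}\label{propthr}
Assume {\rm(A1)}. If the support of $\vartheta$ is small enough, then for every polynomial $\mathfrak p$,
\[
\big\|\Fi\big(\vartheta\,G(t)\,\mathfrak p(\omega)\big)\big\|_{L^\infty}\lesssim\jb t^{-3/2}.
\]
\end{proposition}

\begin{proof}
Since $|G|\le1$, we may assume $t\ge1$. Near $z=\Upsilon$ in the closed lower half-plane, let $\varrho=\sqrt\Phi$. This function is $C^2$, holomorphic for $\Im z<0$, and satisfies $\varrho(\Upsilon)=\kappa_0$ and $\varrho'(\Upsilon)<0$. We have $\Im\varrho\ge0$ on the real axis, hence $\Im\varrho>0$ below it. For real $u\ge\Upsilon$ we have $\tau_*(\varrho(u))=u\varrho(u)$. Thus
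\[
v_0:=\tau_*'(\kappa_0)=\Upsilon+\kappa_0/\varrho'(\Upsilon)\in(0,\Upsilon).
\]

\smallskip\noindent\emph{Step 1: an integral in the phase velocity.}
Let $\chi$ be a smooth cutoff with small support, equal to one near $\Upsilon$. For $y\in\RR$ put
\[
\cI(t,y)=\int_{u>y}\chi(u)\,\cC P(u)\,e^{it\Psi(u)}\,du,\qquad\Psi(z)=\varrho(z)(z-y).
\]
We claim that
\begin{equation}\label{Ibounds}
|\cI(t,y)|\lesssim t^{-1/2}\quad\text{for all }y,\qquad|\cI(t,y)|\lesssim t^{-2}\quad\text{for }|y|\le v_0/2 .
\end{equation}
On the domain of integration $\Im\Psi\ge0$. Also $\Psi'(\Upsilon)=(v_0-y)\varrho'(\Upsilon)$, and for $y=v_0$ we have $\Psi''(\Upsilon)=\tau_*''(\kappa_0)\varrho'(\Upsilon)^2>0$. So if the support of $\chi$ is small, one of the following holds on it for each $y$:
\begin{itemize}
\item $|\Psi'|\gtrsim\jb y\gtrsim|\Psi''|$;
\item $\Re\Psi''\gtrsim1\gtrsim|\Psi''|$.
\end{itemize}
In the first case, one integration by parts gives $O(t^{-1})$. In the second, we discard the interval where $|\Re\Psi'|\le t^{-1/2}$, whose length is $O(t^{-1/2})$, and integrate by parts on the rest. This proves the first bound.

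Now let $|y|\le v_0/2$. The constraint $u>y$ is then void, and $\Re\Psi'\le-c<0$ in a half-disc around $\Upsilon$. Hence $\Im\Psi(u-i\varepsilon)\ge c\varepsilon$ for $0\le\varepsilon\le\varepsilon_1$, with $\varepsilon_1>0$ fixed. The function $Z=\cC P\,e^{it\Psi}$ is holomorphic, so
\[
\frac d{d\varepsilon}\int\big(\chi(u)-i\varepsilon\chi'(u)\big)Z(u-i\varepsilon)\,du=\varepsilon\int\chi''(u)Z(u-i\varepsilon)\,du=O(\varepsilon e^{-c\varepsilon t}).
\]
Integrating over $[0,\varepsilon_1]$ proves the second bound.

\smallskip\noindent\emph{Step 2: decomposition of $G$.}
Choose the support of $\vartheta$ so small that, for $r$ in it, $|r^2-\Phi(u)|\gtrsim1$ wherever $\chi(|u|)\ne1$. Invert the Laplace transform \eqref{green} along $z=u-i\varepsilon$, and split the integral with $\chi(u)$ and $\chi(-u)$. Use $2r/(r^2-\varrho^2)=(r-\varrho)^{-1}+(r+\varrho)^{-1}$ and let $\varepsilon\to0$. As distributions in $r$,
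\[
\vartheta G=G_++\overline{G_+}+\int e^{irut}R(u,r)\,du,\qquad
G_+=\frac{r\,\vartheta(r)}{4\pi(r^2+\kappa_1^2)}\int e^{irut}\frac{\chi(u)\,\cC P(u)}{r-\varrho(u-i0)}\,du .
\]
Here $R$ is supported in $r\in\operatorname{supp}\vartheta$, and $R,\partial_rR$ are bounded in $H^1_u(\RR)$. By Lemma \ref{lemrough}, the last term contributes $O(t^{-3/2})$.

Insert $(r-\varrho)^{-1}=i\int_0^\infty e^{-i(r-\varrho)\xi}\,d\xi$, which is valid for $\varepsilon>0$, and integrate first in $r$. For $n=1,2$ and $X\in\RR$ this gives
\[
\int G_+(t,r)\,r^ne^{-irX}\,dr=\int w_n(\eta)\,\cI\Big(t,\frac{X-\eta}t\Big)\,d\eta ,
\]
where $w_n$ is a fixed Schwartz function. By \eqref{Ibounds}, the left side is $O(t^{-1/2})$ for all $X$, and $O(t^{-2})$ for $|X|\le v_0t/4$. The same holds for $\overline{G_+}$.

\smallskip\noindent\emph{Step 3: angular integration.}
We must bound $\int G_+r^2Y\,dr$, with $Y$ as in \eqref{Y}. If $|x|\le v_0t/4$, formula \eqref{Y} and Step 2 give $O(t^{-2})$. Otherwise, integration by parts in \eqref{Y} shows that $|x|\,rY$ is an integral of exponentials $e^{ir|x|s}$ against a measure of bounded mass. Step 2 then gives $O(|x|^{-1}t^{-1/2})=O(t^{-3/2})$.
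\end{proof}

\section{Decay estimates}\label{sec4}

From now on we normalize $\epsilon_0=1$.

\subsection{Relativistic free transport}

Let $\bar S(t,k)=\int e^{-itk\cdot\hv}\,\hv\,\bar f\,dv$.

\begin{lemma}\label{lemfree}
For $n\le2$,
\begin{equation}\label{free}
\wh B^0\preceq r\jb r^{-4},\qquad\wh E^0\preceq\jb r^{-3},\qquad
\wh{S^\rho}\preceq\jb r^{-2}\jb{rt}^{-N},\qquad\partial_t^n\wh S\preceq r^n\jb r^{-2}\jb{rt}^{-N}.
\end{equation}
Moreover $\bar S\preceq\jb{rt}^{-N}$, and there are numbers $\eta_j\to0$ as $j\to-\infty$ such that
\begin{equation}\label{freelim}
[\wh A^0-\wh A^0(0)]_j\le\eta_j,\qquad[\wh S-\bar S]_j\le\eta_j\jb{2^jt}^{-N}.
\end{equation}
Finally, $\wh E^0_L=(\omega\otimes\omega)\wh E^2$ with $\|E^2\|_{L^1}\lesssim1$.
\end{lemma}

\begin{proof}
By neutrality, $\wh{\rho^0}(k)=ik\cdot\wh E^2(k)$ with $\wh E^2(k)=-i\int_0^1(\nabla\wh{\rho^0})(sk)\,ds$. Moreover $\|E^2\|_{L^1}\le\||x|\rho^0\|_{L^1}$. Together with $\rho^0\in W^{2,1}$ and \eqref{data}, this gives the claims on $E^0$ and $B^0$.

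In the variable $p=\hv$, each free density has the form $\int e^{-itk\cdot p}\,\wh{\mathsf f}(k,p)\,dp$, where $\mathsf f$ is $\jb v^5f^0$ times a polynomial in $p$. Each time derivative adds a factor $-ik\cdot p$. Since $\nabla_p=\jb v(I+v\otimes v)\nabla_v$, assumption \eqref{data} and the density of compactly supported functions show that $\mathsf f$, extended by zero, lies in $W^{N,1}(\RR^3_p;W^{2,1}_x)$.

Multiplication by $e^{-itk\cdot p}$ preserves $[\,\cdot\,]_j$. When $2^jt\ge1$, we integrate by parts $N$ times with the operator $i(tr^2)^{-1}k\cdot\nabla_p$. This proves \eqref{free} and the bound on $\bar S$. For \eqref{freelim}, repeat the argument using
\[
[\wh h-\wh h(0)]_j\lesssim\int|h(x)|\min(1,2^j|x|)\,dx
\]
and dominated convergence.
\end{proof}

In particular the integral in \eqref{defV} converges, and
\[
V(\omega)=\mP_\omega\Big[\wh A^0(0)+\frac r\sigma\int_0^\infty\bar S(s,k)\,ds\Big]\preceq1 .
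\]

\subsection{Bounds on the oscillatory part}

\begin{proposition}\label{proposc}
Under {\rm(A0)}, the fields $B^{osc}$ and $E_T^{osc}$ satisfy \eqref{osc}. Under {\rm(A1)}, so does $E_L^{osc}$.
\end{proposition}

\begin{proof}
By interpolation it suffices to treat $p=2$ and $p=\infty$. By \eqref{free}, the Fourier transforms of these fields are $O(r^{-1}\jb r^{-2})$, which is square integrable. We turn to $p=\infty$.

For the terms containing $\vartheta G$, use Proposition \ref{propthr}. At these frequencies $\|S(s)\|_{L^1}\lesssim\jb s^{-3}$, and $\int_0^t\jb{t-s}^{-3/2}\jb s^{-3}\,ds\lesssim t^{-3/2}$.

Each remaining term is a multiplier $e^{it\Omega}\mathfrak a(r)\mathfrak p(\omega)$, either applied to the data or convolved in time with $\wh S$. Here $\Omega=\pm\nu_*$ or $\pm\tau_*$, $\mathfrak p$ is a polynomial, and $\mathfrak a$ is a symbol of order zero. Lemma \ref{lemKG} therefore applies. On a block $j\ge0$, the data contribute $O(2^{-j/2}t^{-3/2})$ and the source contributes
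\[
\int_0^{t/2}2^{5j/2}t^{-3/2}\,2^{-2j}\jb{2^js}^{-3}\,ds+\int_{t/2}^t2^{3j}\,2^{-2j}(2^jt)^{-3}\,ds\lesssim2^{-j/2}t^{-3/2}.
\]
These bounds are summable.

At low frequencies, the data terms are $O(t^{-3/2})$ because $E^1,E^2,B^0\in L^1$. For the source, integrate by parts twice:
\[
e^{it\Omega}*\wh S=e^{it\Omega}\Big(\frac{\wh S(0)}{i\Omega}-\frac{\partial_t\wh S(0)}{\Omega^2}\Big)-\frac{\wh S(t)}{i\Omega}+\frac{\partial_t\wh S(t)}{\Omega^2}-\frac{e^{it\Omega}*\partial_t^2\wh S}{\Omega^2}.
\]
The terms at time zero are handled like the data. The terms at time $t$ contribute at most $\int_{r\lesssim1}\jb{rt}^{-3}\,dk\lesssim t^{-2}$. The low-frequency part of $\partial_t^2S(s)$ has $L^1$ norm at most $\sum_{j\lesssim1}2^{2j}\jb{2^js}^{-3}\lesssim\jb s^{-2}$. So the last term contributes $\int_0^t\jb{t-s}^{-3/2}\jb s^{-2}\,ds\lesssim t^{-3/2}$.
\end{proof}

\subsection{The damped mode}

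Given an admissible pair, let $J^d=\beta e^{-\Gamma t}$, $H^d=-r^{-2}\partial_tJ^d$ and $K^d=\partial_tH^d$. Substituting these in \eqref{rep} produces the fields $\wh B^d=ik\times\wh A^d$ and $\wh E^d=\Gamma\wh A^d$, where
\begin{equation}\label{Ad}
\wh A^d=\beta\,\mP_\omega\Big[e^{-\Gamma t}\Big(\wh A^0-\frac\Gamma{r^2}\wh E^0\Big)+\frac\Gamma{r^2}\int_0^te^{-\Gamma(t-s)}\wh S(s)\,ds\Big].
\end{equation}

\begin{proposition}\label{propd}
For every admissible pair, $(E^d,B^d)$ satisfies the conclusions {\rm(ii)} and {\rm(iii)} of Theorem \ref{thm1} in place of $(E^r,B^r)$, with no excluded case.
\end{proposition}

\begin{proof}
We have $\beta e^{-\Gamma t}\preceq\jb{r^3t}^{-N}$. For $r\lesssim1$, splitting the integral at $t/2$ gives
\[
r\int_0^t\jb{r^3(t-s)}^{-N}\jb{rs}^{-N}\,ds\lesssim\jb{r^3t}^{-N}+\jb{rt}^{-N}\min(rt,r^{-2})\lesssim\jb{r^3t}^{-N}.
\]
Hence $\wh A^d\preceq\jb{r^3t}^{-N}$, and the same bound holds for $\wh\cA$. Put $q=1+|\alpha|+3-3/p$ for the magnetic field and $q=3+|\alpha|+3-3/p$ for the electric field. In both cases $0<q\le N+5<3N$. By \eqref{bern}, the norm in question is bounded by
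\begin{equation}\label{sum}
t^{-q/3}\sum_j(2^{3j}t)^{q/3}\jb{2^{3j}t}^{-N}\lesssim t^{-q/3}.
\end{equation}
This proves (ii).

The terms of \eqref{sum} with $2^{3j}t\notin[L^{-1},L]$ have a small sum when $L$ is large, uniformly in $t$. Also $\Gamma=\sigma^{-1}r^3(1+O(r^2))$. To prove (iii), it is therefore enough to show that $[\wh A^d-\wh\cA]_j\to0$ as $t\to\infty$, uniformly for $2^{3j}t\in[L^{-1},L]$. In this range $j\to-\infty$, and for $0\le s\le t$,
\[
\big[\beta e^{-\Gamma(t-s)}-e^{-r^3t/\sigma}\big]_j\lesssim_L2^{2j}+2^{3j}s,\qquad\big[\Gamma r^{-2}-r/\sigma\big]_j\lesssim2^{3j}.
\]
The term containing $\wh E^0$ in \eqref{Ad} is $O(2^j)$. Since $N\ge3$, the bounds \eqref{free} give
\[
\Big[\wh A^d-e^{-r^3t/\sigma}\,\mP_\omega\Big(\wh A^0+\frac r\sigma\int_0^\infty\wh S\,ds\Big)\Big]_j\lesssim_L2^j+\jb{2^jt}^{-2}\longrightarrow0 .
\]
We conclude with \eqref{freelim}.
\end{proof}

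\subsection{Proof of Theorem \ref{thm1}}

Part (i) is Proposition \ref{proposc}. With the pair given by Proposition \ref{propcont}, write $E^r=E^d+E^{tr}$ and $B^r=B^d+B^{tr}$. Use \eqref{Jtr} and \eqref{free} in \eqref{rep}, together with $\jb{rt}^{-N}*\jb{rt}^{-N}\lesssim r^{-1}\jb{rt}^{-N}$. This gives
\[
\wh E^{tr},\ \wh B^{tr}\preceq r\jb r^{-4}\jb{rt}^{-N}.
\]
For $|\alpha|\le N-1$, inequality \eqref{bern} yields
\begin{equation}\label{tr}
\|\partial_x^\alpha(E^{tr},B^{tr})(t)\|_{L^p}\lesssim t^{-4+\frac3p-|\alpha|}+t^{-N}\log(2+t).
\end{equation}
We have $N>2+|\alpha|/3$. Moreover $4-3/p+|\alpha|\ge2-1/p+|\alpha|/3$, with equality only for $(p,\alpha)=(1,0)$. Parts (ii) and (iii) now follow from Proposition \ref{propd}.

Suppose $V\not\equiv0$. Then no derivative of $\cB(1)$ or $\cE(1)$ vanishes identically, so (iii) and self-similarity give the lower bounds. In the excluded case, use $\|E^r\|_{L^1}\ge\|E^r\|_{L^2}^2/\|E^r\|_{L^\infty}\gtrsim t^{-1}$.

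For an example, take $E^0=B^0=0$ and $f^0=\mathsf g(x)\,\hv_1\,\mathsf h(|v|)$, with $\mathsf g\in C_c^\infty(\RR^3)$, $\int\mathsf g=1$ and $\mathsf h\in C_c^\infty((0,\infty))$. The average of $\delta(\omega\cdot\hv)$ over the directions of $v$ is $1/(2|\hv|)$, and therefore
\[
V(\omega)=\frac\pi{4\sigma}\Big(\int|\hv|\,\mathsf h\,dv\Big)\mP_\omega e_1 .
\]
Here $\rho[f^0]=0$. We can choose $\mathsf h$ with $\int|\hv|^2\mathsf h\,dv=0\ne\int|\hv|\,\mathsf h\,dv$, and then $\bj[f^0]=0$ while $V\not\equiv0$.

Finally, take $f^0=0$, $B^0=0$ and a non-zero divergence-free $E^0$ with $\wh E^0\in C_c^\infty(\RR^3\setminus\{0\})$. Then
\[
\wh E^{osc}=b\cos(\nu_*t)\wh E^0,\qquad\wh B^{osc}=-b\nu_*^{-1}\sin(\nu_*t)\,ik\times\wh E^0 .
\]
Both $L^2$ norms have positive limits, by the Riemann--Lebesgue lemma. Since $\nu_*'<1$, non-stationary phase shows that the $L^2$ norms on $\{|x|\ge2t\}$ tend to zero. H\"older's inequality on $\{|x|\le2t\}$ gives the lower bound $t^{-3(1/2-1/p)}$. \qed

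\section{Equilibria of low regularity}\label{sec5}

\subsection{Proof of Theorem \ref{thm2}(i) and (ii)}

Proposition \ref{proposc} covers the oscillatory part. For the regular part we use Lemma \ref{lemrough}, with the norm
\[
\|R\|_*=\|R\|_{H^1_u}+\|r\partial_rR\|_{H^1_u}.
\]
By that lemma, a term of rough size $r^{-1}\jb r^{-1}$ is $O(t^{-3/2})$ in $L^\infty$. By \eqref{rep}, \eqref{spec} and \eqref{free}, the fields $\wh B^r$ and $\wh E^r_T$ have the rough sizes
\begin{equation}\label{sizes}
r^3\jb r^{-4}\|g_0\|_*+r\jb r^{-2}\|g_1\|_*\qquad\text{and}\qquad r^3\jb r^{-4}\|g_1\|_*+r\jb r^{-2}\|g_2\|_* ,
\end{equation}
where each norm may be replaced by any majorant $F$ with $F(2r)\approx F(r)$.

Under (A0), $Q$ is Lipschitz and $\Lambda'\in L^2$. For $r\gtrsim1$, inequality \eqref{lowm} and Lemma \ref{lemPQ} give $\|g_n\|_*\lesssim r^{-4}$, which is enough.

Let $r\le1$, $|u|\le1$ and $d=r^2+|u|$. Then $|m|\approx d$ and $|\partial_um|\lesssim1+d|\Lambda'|$. Hence
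\[
|g_n|+|\partial_ug_n|\lesssim d^{\,n-3}+d^{\,n-2}|\Lambda'| ,
\]
and the same bound holds for $r\partial_rg_n$. Thus $\|g_1\|_*\lesssim r^{-3}$ and $\|g_2\|_*\lesssim r^{-1}$. By \eqref{sizes}, $\|E_T^r\|_{L^\infty}\lesssim t^{-3/2}$.

For the magnetic field we subtract a model. Set
\[
m^0=r^2+i\sigma u,\qquad g_n^0=u^nQ(0)/|m^0|^2\qquad(n=0,1,\ u\in\RR).
\]
Since $|\Lambda(u)-\sigma|\lesssim|u|^{1/2}$, we have $|m-m^0|\lesssim d^{3/2}$ and $|\partial_u(m-m^0)|\lesssim d^{1/2}+d|\Lambda'|$ for $|u|\le1$. Consequently
\[
|g_n-g_n^0|+|\partial_u(g_n-g_n^0)|\lesssim d^{\,n-5/2}+d^{\,n-2}|\Lambda'| ,
\]
and again the same bound holds after applying $r\partial_r$. On $|u|\ge1$, the function $g_n$ vanishes and $g_n^0$, $r\partial_rg_n^0$ are bounded in $H^1$. So
\[
\|g_0-g_0^0\|_*\lesssim r^{-4},\qquad\|g_1-g_1^0\|_*\lesssim r^{-2},
\]
and these differences contribute the rough size $r^{-1}$ in \eqref{sizes}. For $t>0$ the model gives exactly
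\[
r^2\int e^{irut}g_0^0\,du=e^{-r^3t/\sigma},\qquad-ir\int e^{irut}g_1^0\,du=\frac r\sigma e^{-r^3t/\sigma}.
\]
Therefore $\|B^r-B^d\|_{L^\infty}\lesssim t^{-3/2}$, where $B^d$ corresponds to $\Gamma=r^3/\sigma$ and a low-frequency cutoff $\beta$. Proposition \ref{propd} completes the proof of (i).

Under (A1), inequality \eqref{lowD} shows that the density of $G^c$ has norm $\|\cdot\|_*\lesssim r^2\jb r^{-4}$. Its contribution to $\wh E^r_L$ thus has rough size $r\jb r^{-6}$. The term containing $S^\rho$ contributes at most $\int r\jb r^{-4}\jb{rt}^{-3}\,dk\lesssim t^{-3}$. This proves (ii). \qed

\subsection{Proof of Theorem \ref{thm2}(iii)}

Let $\mathsf g=e^{-|x|^2}$, and let $\mathsf h\ge0$ be smooth, radial, of mass one and supported in $\{|\hv|\le1/4\}$. We fix the data
\[
f^0=\Delta\mathsf g(x)\,\mathsf h(v),\qquad E^0=\nabla\mathsf g,\qquad B^0=0 .
\]
By symmetry $\wh S$ is parallel to $k$, so $E=E_L$. Let $\mathcal X$ be the set of smooth radial $\mu\ge0$ with $1/4<\Upsilon<1/2$.

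\begin{lemma}\label{lemshell}
Let $\mu_0\in\mathcal X$ and $L>0$. For small $\ell>0$ there are $\mu_\ell\in\mathcal X$ and times $t_\ell\to\infty$ such that $\|\mu_\ell-\mu_0\|_{C^{1,\theta}}=O(\ell^{1-\theta})$ for each $\theta<1$, and the field associated with $\mu_\ell$ satisfies $t_\ell^{3/2}\|E(t_\ell)\|_{L^\infty}>L$.
\end{lemma}

The lemma implies (iii). Indeed, by the continuity noted after \eqref{Sigma}, a strict lower bound on $\|E(t)\|_{L^\infty}$ at a fixed time survives small $L^1$ perturbations of $\mu$. Apply the lemma successively with $L=n$. At step $n$, take the perturbation smaller than $2^{-n}$ in $C^{1,1-1/n}$, and so small that all earlier inequalities persist in the limit. The limiting equilibrium has the required properties.

\begin{proof}[Proof of Lemma \ref{lemshell}]
The symbols $P_0,\Phi_0,\Upsilon_0,\tau_*,a$ refer to $\mu_0$, and $P,\Phi,G$ to $\mu_\ell$. Fix $u_1\in(\Upsilon_0,1/2)$ and put $r_1=\Phi_0(u_1)^{1/2}$, so that $\tau_*(r_1)=r_1u_1$. Take a non-zero $\mathsf b\in C_c^\infty((0,1))$ with $\mathsf b\ge0$. Define $\mu_\ell=\mu_0+\varphi_1(\jb v)$ by
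\[
2\pi s_u^2\,\varphi_1(s_u)=\ell^2\,\mathsf b\big((u-u_1)/\ell\big),\qquad0\le u<1 .
\]
The H\"older bound is clear.

\smallskip\noindent\emph{Step 1: the perturbed branch.}
By \eqref{PQ},
\[
P=P_0+\ell^2\,\mathsf b\big((|u|-u_1)/\ell\big)+P_1,\qquad P_1^{(n)}=O(\ell^{3-n}),
\]
where $P_1'$ is supported in $u_1\le|u|\le u_1+\ell$. The Cauchy transform of $uP_1$ is $O(\ell^3|\log\ell|)$. Hence $\Phi-\Phi_0=O(\ell^2)$ and $\Phi'-\Phi_0'=O(\ell)$ on $\RR$. Locally uniformly in $\xi>0$,
\[
(\Phi-\Phi_0)(u_1-\ell\xi)=-\ell^2u_1\int\frac{\mathsf b(s)}{s+\xi}\,ds+o(\ell^2).
\]
Fix a small interval $I\subset(\Upsilon_0,1)$ around $u_1$, and note that $\Phi_0'<0$ on $I$. Let $r=r_1+\ell\eta$, with $\eta$ in a compact subset of $(0,\infty)$. For small $\ell$, the equation $\Re\Phi(u)=r^2$ has exactly one root $u_*\in I$. It satisfies $u_1-u_*\approx\ell$ and
\begin{equation}\label{shift}
ru_*=\tau_*(r)-c_1\ell^2\int\frac{\mathsf b(s)}{s+c_2\eta}\,ds+o(\ell^2),\qquad c_1=\frac{r_1u_1}{|\Phi_0'(u_1)|},\quad c_2=\frac{2r_1}{|\Phi_0'(u_1)|}.
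\end{equation}
Set
\[
\Psi(\eta)=\tfrac12\tau_*''(r_1)\eta^2-c_1\int\frac{\mathsf b(s)}{s+c_2\eta}\,ds .
\]
Then $\Psi'''>0$. Since $\tau_*''(r_1)>0$, we may multiply $\mathsf b$ by a positive constant so that $\Psi''(1)=0$.

\smallskip\noindent\emph{Step 2: the Green function.}
In the variable $u$, $G$ is the transform of an even positive measure of mass $\kappa_1^2/(r^2+\kappa_1^2)$. Away from $\pm u_*$, this measure has density $r^2P/|r^2-\Phi|^2$. Outside $\pm I$, the density converges in $L^1$ to that of $\mu_0$ at $r_1$. The total masses also converge. By \eqref{specG}, the mass of $I$ therefore tends to $a(r_1)/2$.

On $I$ we have $|r^2-\Phi(u)|\gtrsim|u-u_*|$. Also $P=O(\ell^3)$ there, except on an interval of length $\ell$ at distance $\gtrsim\ell$ from $u_*$, where $P=O(\ell^2)$. So the mass of $I\cap\{|u-u_*|\ge\ell^{5/2}\}$ is $O(\ell^{1/2}+\ell)$.

Fix $T\ge1$ and put $t_\ell=T\ell^{-2}$. We have shown that, uniformly for $0\le t\le t_\ell$,
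\[
G(t,r)=a(r_1)\cos(ru_*t)+G_1(rt)+o(1)\qquad(\ell\to0),
\]
where $G_1$ is the Fourier transform of a fixed integrable function.

Let $k=r_1e_1+\ell\xi$, with $\xi=(\xi_1,\xi')$ in a compact subset of $\{\xi_1>0\}$. Since $G_1$ tends to zero at infinity and $|\wh S(s)|\lesssim\jb s^{-3}$, formula \eqref{rep} gives
\begin{equation}\label{Eas}
e_1\cdot\wh E(t_\ell,k)=\sum_\pm\mathfrak a_\pm e^{\pm iru_*t_\ell}+o(1).
\end{equation}
The amplitudes are
\[
\mathfrak a_\pm=\frac{a(r_1)}2\,e_1\cdot\big(\wh E^0(r_1e_1)-\wt S(\pm ir_1u_1,r_1e_1)\big)=\frac{a(r_1)}2\,ir_1\,\wh{\mathsf g}(r_1e_1)\int\frac{u_1\,\mathsf h(v)}{u_1\pm\hv_1}\,dv .
\]
They are non-zero because $u_1>1/4$.

\smallskip\noindent\emph{Step 3: the caustic.}
Put $v_1=\tau_*'(r_1)>0$. By \eqref{shift},
\[
ru_*t_\ell=\tau_*(r_1)t_\ell+T\ell^{-1}v_1\xi_1+T\Big(\Psi(\xi_1)+\frac{v_1}{2r_1}|\xi'|^2\Big)+o(1).
\]
Let $\chi(\xi)=\chi_1(\xi_1)\chi_2(\xi')$ be a smooth cutoff with small support, equal to one near $e_1$. The multiplier $\chi((k-r_1e_1)/\ell)$ is bounded on $L^\infty$, uniformly in $\ell$. Apply it to $e_1\cdot E(t_\ell)$ and evaluate at $x=-t_\ell(v_1+\ell\Psi'(1))e_1$.

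For the minus sign in \eqref{Eas}, the phase contains the term $-2T\ell^{-1}v_1\xi_1$. Its contribution is $o(\ell^3)$ by the Riemann--Lebesgue lemma. Since $t_\ell^{3/2}\ell^3=T^{3/2}$, we obtain
\[
\liminf_{\ell\to0}t_\ell^{3/2}\|E(t_\ell)\|_{L^\infty}\ge c\,T^{3/2}\Big|\int\chi_1e^{iT(\Psi(\xi_1)-\Psi'(1)\xi_1)}d\xi_1\Big|\,\Big|\int\chi_2e^{iTv_1|\xi'|^2/(2r_1)}d\xi'\Big|,
\]
with $c>0$ independent of $T$. The first phase has a single critical point, at $\xi_1=1$, where $\Psi''=0$ and $\Psi'''\ne0$. By stationary phase \cite[Chapter VIII]{Stein}, the two moduli are equivalent to positive multiples of $T^{-1/3}$ and $T^{-1}$. The right side thus grows like $T^{1/6}$, and it exceeds $L$ when $T$ is large.
\end{proof}

\appendix

\section{Oscillatory integrals}\label{app}

In this appendix $F$ and $F_1$ are positive functions of $r$ whose values at comparable points are comparable.

\begin{lemma}\label{lemsmooth}
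If $|(r\partial_r)^l\partial_u^nR(u,r)|\lesssim F(r)\jb u^{-2-n}$ for $l\le2$ and $n\le N+2$, then
\[
\int e^{irut}R\,du\preceq F\jb{rt}^{-N}.
\]
\end{lemma}

\begin{proof}
Since $r\partial_re^{irut}=u\partial_ue^{irut}$, applying $r\partial_r$ to the integral replaces $R$ by $r\partial_rR-\partial_u(uR)$. After at most two such steps, the amplitude still has $N$ integrable derivatives in $u$, of size $F$. Integrate by parts $N$ times.
\end{proof}

We say that $h(t,k)$ has \emph{rough size} $F$ if there are functions $\Theta_j\ge0$ on $\RR$ such that
\[
\|\jb s\Theta_j(s)\|_{L^2}\lesssim1,\qquad|h(t,k)|\le F(2^j)\,\Theta_j(rt)\quad\text{for }2^j\le r\le2^{j+1}.
\]

\begin{lemma}\label{lemrough}
{\rm(a)} If $\|R\|_{H^1_u}+\|r\partial_rR\|_{H^1_u}\lesssim F(r)$, then $\int e^{irut}R\,du$ has rough size $F$.

{\rm(b)} If $h$ has rough size $F$ and $|h_1|\lesssim F_1\jb{rt}^{-3}$, then $h*h_1$ has rough size $r^{-1}FF_1$.

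{\rm(c)} If $h$ has rough size $F$, then $\|\Fi h(t)\|_{L^\infty}\lesssim t^{-3/2}\sum_j2^{3j/2}F(2^j)$.
\end{lemma}

\begin{proof}
For (a), let $\check R(s,r)=\int e^{ius}R\,du$ and take
\[
F(2^j)\Theta_j(s)=|\check R(s,2^j)|+\int_{2^j}^{2^{j+1}}|\partial_r\check R(s,r)|\,dr .
\]
The $L^2$ bound follows from Plancherel's theorem and Minkowski's inequality. For (b), convolution with $\jb s^{-3}$ is bounded on $\jb s^{-1}L^2$. For (c), the Cauchy--Schwarz inequality gives
\[
\int_{2^j\le r\le2^{j+1}}\Theta_j(rt)\,dk\lesssim\frac{2^{2j}}t\int_{2^jt}^{2^{j+1}t}\Theta_j(s)\,ds\lesssim2^{3j/2}t^{-3/2}.\qedhere
\]
\end{proof}

If $\mathfrak p$ is a polynomial, its averages over the circles $\omega\cdot x=s|x|$ are polynomial in $s$. Thus
\begin{equation}\label{Y}
Y(r):=\int_{\mathbb S^2}e^{irx\cdot\omega}\,\mathfrak p(\omega)\,d\omega=\int_{-1}^1e^{ir|x|s}\,\mathfrak q(s)\,ds ,
\end{equation}
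where $\mathfrak q$ is a polynomial whose degree and coefficients are bounded uniformly in $x$.

\begin{lemma}\label{lemKG}
{\rm(a)} Let $\mathfrak a\in C^2_c([0,\infty))$ and $\Omega=\pm\nu_*$, or let $\mathfrak a\in C_c^2([0,\kappa_0))$ and $\Omega=\pm\tau_*$. Then
\[
\|\Fi(e^{it\Omega}\mathfrak a\,\mathfrak p(\omega))\|_{L^\infty}\lesssim\jb t^{-3/2}.
\]
{\rm(b)} Let $|\partial_r^l\mathfrak a|\lesssim r^{-l}$ for $l\le2$, and let $j\ge0$. Then
\[
\|\Fi(e^{\pm it\nu_*}\phi_j\mathfrak a\,\mathfrak p(\omega))\|_{L^\infty}\lesssim\min(2^{3j},2^{5j/2}t^{-3/2}).
\]
\end{lemma}

\begin{proof}
The bounds without decay are immediate. In case (b), absorb $\phi_j$ into $\mathfrak a$. By Lemma \ref{lemdisp}, $\mathfrak a_1=\mathfrak a\,r/\Omega'$ is $C^2$, including at $r=0$. An integration by parts gives
\[
\int_0^\infty e^{it\Omega}\mathfrak a\,r^2Y\,dr=\frac it\int_0^\infty e^{it\Omega}\big(r\mathfrak a_1'\,Y+\mathfrak a_1\,(rY)'\big)\,dr .
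\]
By \eqref{Y},
\[
(rY)'=\big[s\,\mathfrak q(s)e^{ir|x|s}\big]_{-1}^1-\int_{-1}^1e^{ir|x|s}\,s\,\mathfrak q'(s)\,ds .
\]
So $Y$ and $(rY)'$ are integrals of the exponentials $e^{ir|x|s}$ against measures of bounded mass. We apply van der Corput's lemma \cite[Chapter VIII]{Stein} to the phases $t\Omega+r|x|s$. It bounds each resulting integral by $(t\inf|\Omega''|)^{-1/2}$ times the supremum plus the total variation of the amplitude.

In case (a), $|\Omega''|\gtrsim1$ and the amplitudes $\mathfrak a_1$, $r\mathfrak a_1'$ are $O(1)$ in this norm. In case (b), $|\Omega''|\gtrsim2^{-3j}$ and they are $O(2^j)$.
\end{proof}

\end{document}
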